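\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbb P}
\def\E{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}

\title{Nonlinear Screening and Freezing of the Dilute Two-Dimensional Electron Gas in a Random Coulomb Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane of randomly placed donors creates a log-correlated electrostatic potential, which electrons moving in a parallel plane try to screen. At low electron density $\rho$ the screening is strongly nonlinear. In 1978, Gergel' and Suris predicted that $\rho$ then decays exponentially with the depth of the chemical potential $\mu$.

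We prove this law in the sharp form $\rho\asymp|\mu|^{-3/4}e^{-|\mu|/\sqrt2}$, in natural units. More generally, we compute the quenched free energy per electron up to a bounded error at every inverse temperature $\beta\in(0,\infty]$, for both the classical and the quantum many-body Coulomb Hamiltonians. It freezes at $\beta=\sqrt2$, whereas a single particle freezes at $\beta=2$. In the frozen phase, the classical electrons gather on a set of dimension one.
\end{abstract}

\section{Introduction}

In the late seventies, Gergel' and Suris \cite{GS} studied how a thin layer of mobile electrons screens a parallel sheet of frozen random charges. This is the situation of inversion layers and of modulation-doped heterostructures. The resulting theory of \emph{nonlinear screening} was developed further in \cite{SE,EPB,Fo}, and it is used to interpret compressibility measurements and the quantum Hall effect.

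Roughly speaking, the problem is the following. Donors are scattered with density $n_d$ in a plane at distance $s$ from the electrons. Let $q$ be the elementary charge and $\kappa$ the dielectric constant. We measure lengths in units of $(2\pi n_d)^{-1/2}$ and energies in units of $W=(q^2/\kappa)\sqrt{2\pi n_d}$. The potential $V$ of the donors is then log-correlated at large distances:
\begin{equation}\label{intro:V}
\E[(V(x)-V(y))^2]=2\ln|x-y|+O(1).
\end{equation}
The electrons have mean density $\rho$, and their local density $\nu$ formally minimizes
\begin{equation}\label{intro:E}
\frac12\iint\frac{(\nu(x)-\rho)(\nu(y)-\rho)}{|x-y|}\,dx\,dy-\int V(x)\nu(x)\,dx,\qquad \nu\geq0 .
\end{equation}
Without the constraint $\nu\ge0$ this would be a linear problem. When $\rho$ is small, the constraint is active in most of the plane. The electrons then screen only the wavelengths larger than $1/\rho$, and they fall into the deep wells produced by the shorter ones.

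The basic question is how deep they fall, that is, how the chemical potential $\mu$ depends on $\rho$. The typical size of the unscreened part of $V$ is $\sqrt{\ln(1/\rho)}$, and its maximum over a square of side $1/\rho$ is about $2\ln(1/\rho)$. A heuristic analysis led Gergel' and Suris to predict that $\rho$ decays exponentially in $|\mu|$. The later work \cite{EPB,Fo} gives asymptotics at high density and numerical or variational results at intermediate density. In \cite{Fo}, the low density behaviour is matched only up to logarithmic corrections. We know of no rigorous derivation of the exponential law.

In this paper, we prove that
\begin{equation}\label{intro:mu}
\mu=-\sqrt2\,\ln\frac1\rho+\frac{3}{2\sqrt2}\ln\ln\frac1\rho+O(1),\qquad\text{as }\rho\to0 .
\end{equation}
The same expansion holds for the ground state energy per electron of point charges, and of the many-body Schr\"odinger operator in any constant magnetic field. No mean field or Gaussian approximation is made.

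We also treat positive temperatures. The free energy per electron follows the prediction of linear screening, $-(\frac1\beta+\frac\beta2)\ln\frac1\rho$, as long as $\beta<\sqrt2$. Beyond this value its leading term no longer depends on $\beta$. The coefficient of $\ln\ln\frac1\rho$ is $0$, $\frac1{2\sqrt2}$ or $\frac3{2\sqrt2}$ according to whether $\beta$ is below, at or above $\sqrt2$.

\vspace{2mm}
\noindent{\bf Further remarks about earlier work.}
The thermodynamic limit of interacting particles in a random medium is constructed in \cite{Ve}, and in \cite{BL} for three-dimensional Coulomb systems. The closest rigorous low density expansion we know is that of Klopp and Veniaminov \cite{KV}, for a one-dimensional model with short range disorder. Freezing for a \emph{single} particle in a log-correlated potential was predicted in \cite{DS,CL}; see \cite{MRV} for a proof. With the normalization \eqref{intro:V} it occurs at $\beta=2$.

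Several of our tools come from the one-particle theory. Barrier estimates go back to Bramson \cite{Br}. The ballot exponents $\frac12$ and $\frac32$ govern the critical and supercritical partition functions of branching random walks \cite{HS,AS}. We borrow two techniques from Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV}. One is the rooted measure with a barrier, which produces the Seneta--Heyde factor for log-correlated fields. The other, which appears earlier in \cite{BS}, is to use a multiplicative chaos as a test measure in an energy integral. On the electrostatic side, we use Onsager's smearing argument \cite{On} and the tree form of an energy, as in \cite{Ly}.

The step that links the two sides is Proposition \ref{prop:low}. It shows that the Coulomb repulsion pays for every excursion of the potential above a barrier of slope $\sqrt2$. The interacting gas is thereby bounded by an ideal gas in a truncated potential.

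\vspace{2mm}
\noindent{\bf Organization of the paper.}
Section \ref{sec:setup} defines the models. The expansion of the free energy is stated in Section \ref{sec:free}, the law of Gergel' and Suris in Section \ref{sec:GS}, and the geometry of the frozen phase in Section \ref{sec:geom}. All proofs are in the appendices.

\section{Setup}\label{sec:setup}

\subsection{Notations}
We fix $\beta\in(0,\infty]$, with the convention $1/\infty=0$. The letters $c,C$ denote positive constants which may depend on $\beta$ and on the parameters $s,\hbar,B$ below, but never on the density or on the size of the system. We write $f\asymp g$ for $cg\le f\le Cg$. The Coulomb form is
\[
\cD(\nu,\nu')=\iint\frac{\nu(dx)\,\nu'(dy)}{|x-y|},\qquad \cD(\nu)=\cD(\nu,\nu).
\]

\subsection{The donor potential}
Let $\Pi$ be a Poisson process on $\R^2$ with intensity $\frac1{2\pi}$. We set $\eta=\Pi-\frac{dy}{2\pi}$ and $\eta(h)=\int h\,d\eta$. For $a>0$, let $\varphi_a(x)=(|x|^2+a^2)^{-1/2}$. We fix the distance $s>0$ between the two planes and write $\varphi=\varphi_s$.

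The electrons live in $\Lambda=[0,R)^2$, where $R$ is an integer. The potential of the donors, normalized to have mean zero on $\Lambda$, is
\begin{equation}\label{defV}
V(x)=\int\Big(\varphi(x-y)-\frac1{R^2}\int_\Lambda\varphi(x'-y)\,dx'\Big)\eta(dy).
\end{equation}
The integrand is $O(|y|^{-2})$ at infinity. Hence the integral converges in $L^2(\P)$, and it has a smooth version.

\subsection{Three models}
The total electron charge is $N$. It is neutralized by a uniform background of density $\rho=N/R^2$.

The \emph{electrostatic model} of \cite{GS,EPB,Fo} is the rigorous form of \eqref{intro:E}:
\[
F^{\rm el}=\inf\cE(\nu),\qquad \cE(\nu)=\tfrac12\cD(\nu-\rho\one_\Lambda)-\int V\,d\nu .
\]
The infimum runs over positive measures on $\Lambda$ of mass $N$. This model is only considered for $\beta=\infty$, and $N$ need not be an integer.

The \emph{classical gas} has the Hamiltonian
\[
H=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}-\sum_{i=1}^N\cD(\delta_{x_i},\rho\one_\Lambda)+\tfrac12\cD(\rho\one_\Lambda)-\sum_{i=1}^NV(x_i).
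\]
Its free energy is $F^{\rm cl}=-\beta^{-1}\ln Z$, where $Z=\frac1{N!}\int_{\Lambda^N}e^{-\beta H}$. For $\beta=\infty$ we set $F^{\rm cl}=\inf H$.

The \emph{quantum gas} has the Hamiltonian
\[
\mathbf H=\hbar^2\sum_{j=1}^N\big(-i\nabla_j-\mathbf A(x_j)\big)^2+H,
\]
acting on antisymmetric functions in $L^2(\Lambda^N)$ with Dirichlet boundary conditions. Here $\hbar>0$, and $\mathbf A$ is the linear vector potential of a constant magnetic field $B\in\R$. We set $F^{\rm qu}=-\beta^{-1}\ln\operatorname{Tr}e^{-\beta\mathbf H}$. For $\beta=\infty$, $F^{\rm qu}$ is the ground state energy.

\section{Free energy}\label{sec:free}

Let us define
\begin{equation}\label{defm}
m_\beta(\rho)=
\begin{cases}
\big(\frac1\beta+\frac\beta2\big)\ln\frac1\rho & \text{if }\beta<\sqrt2,\\[1mm]
\sqrt2\,\ln\frac1\rho-\frac1{2\sqrt2}\ln\ln\frac1\rho & \text{if }\beta=\sqrt2,\\[1mm]
\sqrt2\,\ln\frac1\rho-\frac3{2\sqrt2}\ln\ln\frac1\rho & \text{if }\sqrt2<\beta\le\infty .
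\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:main}{\bf (Free energy at low density).}
There exist $\rho_0,C>0$ such that, whenever $\rho=N/R^2\le\rho_0$ and $R\ge\rho^{-3}$,
\[
\Big|\frac{\E[F]}N+m_\beta(\rho)\Big|\le C .
\]
Here $F$ is $F^{\rm cl}$ or $F^{\rm qu}$, or $F^{\rm el}$ when $\beta=\infty$.
\end{theorem}

The estimate is uniform in $R$. It therefore applies to every limit point of $\E[F]/N$ in the thermodynamic limit, whose existence we neither use nor prove.

\begin{remark}
The donors are often replaced by a Gaussian white noise of the same variance. The proofs apply to this case as well, Lemma \ref{lem:tilt} being then a consequence of the Cameron--Martin formula.
\end{remark}

\section{The law of Gergel' and Suris}\label{sec:GS}

The energy per unit area of the electrostatic model is
\[
\mathfrak e(\rho)=\limsup_{R\to\infty}R^{-2}\,\E[F^{\rm el}],
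\]
and the chemical potential is its derivative.

\begin{corollary}\label{cor:GS}{\bf (Exponential tail).}
The function $\mathfrak e$ is convex on $(0,\rho_0)$. Its left and right derivatives $\mu=\mathfrak e'(\rho)$ satisfy \eqref{intro:mu}. Equivalently, as $\rho\to0$,
\[
\rho\asymp|\mu|^{-3/4}\,e^{-|\mu|/\sqrt2}.
\]
\end{corollary}

In physical units, the exponential factor is $\exp(-|\mu|/2\Delta)$ with $\Delta=(q^2/\kappa)\sqrt{\pi n_d}$. Neither this rate nor the exponent $3/4$ depends on the distance $s$.

\section{Geometry of the frozen phase}\label{sec:geom}

Let $\langle\cdot\rangle$ be the Gibbs expectation of the classical gas. Let $\mathcal N_i(r)$ be the number of electrons within distance $r$ of $x_i$, including $x_i$ itself.

\begin{theorem}\label{th:dim}{\bf (Dimension one).}
Let $\sqrt2\le\beta<\infty$, $\gamma\in(0,1)$ and $\varepsilon>0$, and set $r=\rho^{-\gamma}$. Then, uniformly in $R\ge\rho^{-3}$,
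\[
\E\Big\langle\frac1N\,\#\big\{i:\ r^{1-\varepsilon}\le\mathcal N_i(r)\le r^{1+\varepsilon}\big\}\Big\rangle\to1,\qquad\text{as }\rho\to0 .
\]
\end{theorem}

For comparison, a disc of radius $r$ contains on average $\pi\rho r^2=\pi r^{2-1/\gamma}$ electrons, which is a smaller power of $r$.

\subsection{Heuristics and open questions}
Let $L=1/\rho$. A square of side $L$ contains about $L$ electrons. Without interaction, they would be distributed in it according to $e^{\beta V(x)}dx$. For $\beta<2$, this measure lives on a set of dimension $2-\beta^2/2$.

If $L$ electrons are spread over a set of dimension $d$, the Coulomb energy per electron coming from the scale $r$ is of order $(r/L)^{d-1}$. This is harmless for $d>1$ and prohibitive for $d<1$. The electrons therefore follow the one-particle measure until $d=1$, that is $\beta=\sqrt2$, and they cannot concentrate further. From then on the potential seen by an electron must stay, at all scales, below a barrier of slope $\sqrt2$. The second terms in \eqref{defm} are the cost of this constraint. The endpoint of the path is free at $\beta=\sqrt2$, and it is pinned to the barrier for $\beta>\sqrt2$.

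Two questions are left open. The first is whether the bounded error in Theorem \ref{th:main} converges as $\rho\to0$. The second is whether the freezing found here in the dilute limit reflects a phase transition at fixed small density.

\appendix

\section{Auxiliary results}

\subsection{Random walks above a barrier}

We call $(S_j)_{0\le j\le t}$ a \emph{$K$-walk} if $S_0=0$, $|\E S_j|\le K$ for all $j$, and the increments are independent, with variances at least $1/K$ and centered fourth moments at most $K$. The segments of a $K$-walk and its time reversal $(S_{t-j}-S_t)_j$ are $2K$-walks. The next estimates are classical for identically distributed steps. We prove them because our steps are not.

\begin{lemma}\label{lem:ballot}
Let $S$ be a $K$-walk of length $t$, let $y,z\ge0$, and let $I$ be an interval of length one. With constants depending only on $K$:
\begin{enumerate}
\item[(i)] $\P(\min S\ge-y)\le C(1+y)(1+t)^{-1/2}$.
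\item[(ii)] We have
\[
\P\big(\min S\ge-y,\ S_t\in I,\ S_j\ge S_t-z-2\ln(1+t-j)\ \forall j\big)\le C\,\frac{(1+y)(1+z)^2}{(1+t)^{3/2}} .
\]
In particular, $\P(\min S\ge-y,\ S_t\le y)\le C(1+y)^4(1+t)^{-3/2}$.
\item[(iii)] There is $K_0$ such that, for $t$ large enough,
\[
\P(\min S\ge-K_0)\ge ct^{-1/2},\qquad \P(\min S\ge-K_0,\ S_t\le K_0)\ge ct^{-3/2}.
\]
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
In (i) and (iii) we may assume that $S$ is centered. We extend it beyond time $t$ by standard Gaussian steps, and we let $\tau$ be the first time $j$ with $y+S_j<0$.

(i) Let $u\ge1$. If $y+S_j\le u$, then by the Berry--Esseen theorem $y+S$ is negative $\lceil Cu^2\rceil$ steps later with probability at least $1/4$. So the expected number of $j<\tau$ with $y+S_j\le u$ is at most $Cu^2$. Each step $\zeta$ satisfies $\E(|\zeta|-u)_+\le C(1+u)^{-3}$ for $u\ge0$. Summing over dyadic ranges of the position before the last step gives
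\[
\E[|y+S_\tau|;\tau\le t]\le C\sum_{i\ge0}2^{2i}2^{-3i}\le C .
\]
By optional stopping,
\begin{equation}\label{os}
y\le\E[y+S_t;\tau>t]\le y+C .
\end{equation}
Both $\one_{\{\tau>t\}}$ and $(S_t)_+$ are increasing functions of the steps. Harris' inequality thus gives $\P(\tau>t)\,\E(S_t)_+\le y+C$. Since $\E(S_t)_+\ge c\sqrt t$, (i) follows.

(ii) Suppose that $E_1$ depends on the first third of the steps and $E_3$ on the last third. The Berry--Esseen theorem for the middle third gives
\begin{equation}\label{thirds}
\P(E_1\cap E_3\cap\{S_t\in I\})\le C(1+t)^{-1/2}\,\P(E_1)\,\P(E_3).
\end{equation}
Applying (i) to $S$ and to its reversal, we get the bound $C(1+y)(1+z)(1+t)^{-3/2}$ for the event of (ii) without the logarithm.

Next, we claim that
\begin{equation}\label{curved}
\P\big(S_j\ge-z-2\ln(1+j)\ \forall j\le t\big)\le C(1+z)^2(1+t)^{-1/2}.
\end{equation}
Decompose this event according to the first time $j$ at which $S$ attains its minimum, and set $z_j=z+2\ln(1+j)$. Up to time $j$, the walk stays above its endpoint, which lies in $[-z_j,0]$. By the bound just proved, this has probability at most $C(1+z_j)^2(1+j)^{-3/2}$. After time $j$ the walk stays above $S_j$, which has probability at most $C(1+t-j)^{-1/2}$. Summing over $j$ gives \eqref{curved}.

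Now use \eqref{thirds} again, with (i) for $S$ and \eqref{curved} for its reversal. This proves the first bound of (ii). The second follows by taking $z=2y$ and covering $[-y,y]$ by unit intervals.

(iii) Take $y=1$. By optional stopping and (i),
\[
\E[(1+S_t)^2;\tau>t]\le1+C\,\E[\tau\wedge t]\le C\sqrt t .
\]
By this bound and (i), the values $1+S_t\notin[\epsilon\sqrt t,\sqrt t/\epsilon]$ contribute at most $C\epsilon$ to the expectation in \eqref{os}. Hence, for $\epsilon$ small,
\[
\P\big(\tau>t,\ \epsilon\sqrt t\le1+S_t\le\sqrt t/\epsilon\big)\ge\epsilon/(2\sqrt t).
\]
This gives the first bound.

Apply this estimate to the first third of $S$ and to the first third of its reversal. With probability at least $c/t$, both stay above $-1$ and end at points $u,v\in[\epsilon\sqrt t,\sqrt t/\epsilon]$, for a smaller $\epsilon$. It remains to show that the middle third, started from $u$, stays positive and ends in $[v,v+K_0]$ with probability at least $c/\sqrt t$.

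Let $p=\lfloor\delta t\rfloor$ with $\delta$ small. By the invariance principle, with probability at least $c(\delta)$ the middle third stays positive until $p$ steps before its end, and is then within $\sqrt p$ of $v$. This bound is uniform in $u$, $v$ and the walk for $t$ large, by compactness. From there, by Berry--Esseen, it ends in $[v,v+K_0]$ with probability at least $1/\sqrt p$, provided $K_0$ is large enough, independently of $\delta$.

To reach $0$ during these $p$ steps, the walk must move by $\epsilon\sqrt t/4$ within one of their two halves. Use Kolmogorov's inequality for that half and Berry--Esseen for the other. The probability of reaching $0$ and ending in $[v,v+K_0]$ is then at most $C\delta\epsilon^{-2}K_0/\sqrt p$. This is less than $1/(2\sqrt p)$ for $\delta$ small. \qed

\subsection{Decomposition of the potential}

From now on $\rho$ is small, and we set
\[
\theta=\sqrt2,\qquad \ell=\ln2,\qquad L=2^n\in[1/\rho,2/\rho),\qquad r_k=2^{n-k}\quad(0\le k\le n).
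\]
A square of \emph{generation} $k$ is a half-open dyadic square of side $r_k$. We denote by $Q_k(x)$ the one containing $x$, and by $Q_k^*(x)$ the concentric square of side $3r_k$. The squares $Q_k^*(x)$ decrease with $k$, and $B(x,r_k)\subset Q_k^*(x)\subset B(x,3r_k)$. We define the shells
\[
A_k(x)=Q^*_{k-1}(x)\setminus Q^*_k(x)\quad(1\le k<n),\qquad A_n(x)=Q^*_{n-1}(x),
\]
and their unions $A_{i,j}(x)=\bigcup_{i<k\le j}A_k(x)$. Finally, we set
\[
X_{i,j}(x)=\int_{A_{i,j}(x)}\varphi(x-y)\,\eta(dy),\qquad X_k=X_{0,k},\qquad Y^\lambda_k=\lambda\ell k-X_k,\qquad Y_k=Y_k^\theta .
\]
For fixed $x$, the process $k\mapsto X_k(x)$ has independent increments. For fixed $k$, the field $X_k$ is smooth on each square of generation $k$. Direct integration gives
\begin{equation}\label{var}
\int_{A_k(x)}\varphi(x-y)^2\,dy\asymp1,\qquad \frac1{2\pi}\int_{A_{i,j}(x)}\varphi(x-y)^2\,dy=\ell(j-i)+O(1).
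\end{equation}

\begin{lemma}\label{lem:tilt}
Let $0\le\lambda\le K$ and $0\le i\le j\le n$. Let $h$ have compact support and satisfy
\begin{equation}\label{adm}
\|h\|_\infty+\|h\|_2+\sum_{i<k\le j}\|h\|_{L^2(A_k(x))}\le K .
\end{equation}
Then there is a $K'$-walk $S$ such that, for every Borel set $\mathcal A$ of paths,
\[
\E\Big[e^{\lambda X_{i,j}(x)+\eta(h)};\ \big(\lambda\ell k-X_{i,i+k}(x)\big)_{k\le j-i}\in\mathcal A\Big]\asymp e^{\lambda^2\ell(j-i)/2}\,\P(S\in\mathcal A).
\]
The constant $K'$ and the implicit constants depend only on $K$ and $s$.
\end{lemma}

\noindent{\it Proof.}
Let $\psi=\varphi(x-\cdot)\one_{A_{i,j}(x)}$ and $g=\lambda\psi+h$. The function $g$ is bounded and $\int\psi^3\le C$. Moreover $\int\psi|h|\le C$ by \eqref{var}, \eqref{adm} and the Cauchy--Schwarz inequality on each shell. Therefore
\[
\ln\E[e^{\eta(g)}]=\frac1{2\pi}\int(e^g-1-g)=\frac{\lambda^2}2\ell(j-i)+O(1).
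\]
Under the probability with density proportional to $e^{\eta(g)}$, the process $\Pi$ is Poisson with intensity $e^g/2\pi\asymp1$. The increments of $X_{i,i+k}(x)$ thus remain independent, with variances $\asymp1$ and bounded centered fourth moments. Since $e^g-1=\lambda\psi+O(\psi^2+|h|)$, the new mean of $X_{i,i+k}(x)$ is
\[
\frac1{2\pi}\int_{A_{i,i+k}(x)}\psi\,(e^g-1)=\lambda\ell k+O(1).\tag*{\qed}
\]

\vspace{1mm}
For a smooth function $u$ on a square $Q$ of side $r$, the embedding $W^{2,1}\subset L^\infty$ and Poincar\'e's inequality give
\begin{equation}\label{sob}
\osc_Qu\le C\sum_{1\le|\alpha|\le2}\frac1{r^2}\int_Qr^{|\alpha|}|\partial^\alpha u(z)|\,dz .
\end{equation}

\begin{lemma}\label{lem:osc}
Let $Q$ be a square of generation $k\ge1$ with center $x$, and let $O_Q=\sup_Q|X_k-X_{k-1}(x)|$. For every Borel set $\mathcal A$ of paths,
\[
\E\big[e^{\theta X_{k-1}(x)+2\theta O_Q};\ (Y_j(x))_{j<k}\in\mathcal A\big]\le C2^k\sup_S\P(S\in\mathcal A).
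\]
The supremum runs over $K$-walks, for some constant $K$.
\end{lemma}

\noindent{\it Proof.}
We have $O_Q\le|X_{k-1,k}(x)|+\osc_QX_k$. By \eqref{sob}, Jensen's inequality and $e^{|a|}\le e^a+e^{-a}$, the variable $e^{2\theta O_Q}$ is at most a constant times an average of variables $e^{\eta(h)}$, where
\[
h=\pm2\theta\,\varphi(x-\cdot)\one_{A_k(x)}\pm Cr_k^{|\alpha|}\,\partial^\alpha\varphi(z-\cdot)\one_{A_{0,k}(x)},\qquad z\in Q,\quad1\le|\alpha|\le2 .
\]
These functions are bounded, and $\|h\|_{L^2(A_j(x))}\le Cr_k/r_j$ for $j\le k$. So Lemma \ref{lem:tilt} applies with $\lambda=\theta$. Note that $e^{\theta^2\ell k/2}=2^k$. \qed

\section{Proofs of Section \ref{sec:free}}

Let $m$ be given by \eqref{defm}, with $\ln\frac1\rho$ replaced by $\ell n$ and $\ln\ln\frac1\rho$ replaced by $\ln n$. Then $m=m_\beta(\rho)+O(1)$, and we have to show that $\E[F]=-mN+O(N)$.

\subsection{Lower bound}

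The proof has three steps.
\begin{enumerate}
\item The long range part of the repulsion absorbs the part of $V$ with wavelengths larger than $L$.
\item The short range part absorbs the excess of the fields $X_k$ over a barrier.
\item What remains is an ideal gas in a truncated potential, for which a first moment suffices.
\end{enumerate}

The barrier is $b_k=\theta\ell k-a_k$, where
\[
a_k=0\quad\text{if }\beta\le\theta,\qquad a_k=\frac1\theta\Big(\frac32\ln n-2\ln(n-k+1)\Big)_+\quad\text{if }\beta>\theta .
\]
In both cases $a_0=0$, and
\begin{equation}\label{propa}
0\le a_k-a_j\le2\ln(1+k-j)\quad(j\le k),\qquad\sum_{k=1}^ne^{\theta a_k}k^{-3/2}\le C .
\end{equation}
If $\beta>\theta$, then $b_n=m$.

We define the excess $\Gamma(Q)$ recursively. It is $0$ in generation $0$. If $Q$ has generation $k\ge1$ and parent $Q'$, we set
\[
\delta(Q)=\Big(\sup_QX_k-b_k-\Gamma(Q')\Big)_+,\qquad\Gamma(Q)=\Gamma(Q')+\delta(Q).
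\]
We write $\Gamma(x)=\Gamma(Q_n(x))$. By construction,
\begin{equation}\label{below}
Y_j(x)\ge a_j-\Gamma(Q_k(x))\qquad\text{for all }j\le k .
\end{equation}

\begin{lemma}\label{lem:excess}
If $Q$ has generation $k\ge1$, then $\E[\delta(Q)+\delta(Q)^2]\le C\,2^{-k}e^{\theta a_k}k^{-3/2}$.
\end{lemma}

\noindent{\it Proof.}
Let $x$ be the center of $Q$ and $Q'$ its parent. For integers $y,u\ge0$, let $E_{y,u}$ be the event
\[
\lfloor\Gamma(Q')\rfloor=y,\qquad\lfloor Y_{k-1}(x)-a_{k-1}+y+1\rfloor=u .
\]
By \eqref{below}, these events partition the probability space. On $E_{y,u}$, the variable $Y_{k-1}(x)$ lies in a fixed unit interval. By \eqref{below} and \eqref{propa}, we also have for all $j<k$
\[
Y_j(x)\ge-y-1,\qquad Y_j(x)\ge Y_{k-1}(x)-u-1-2\ln(k-j).
\]
Furthermore, on this event,
\[
\delta(Q)\le(C-u+O_Q)_+,\qquad1\le C4^{-k}e^{\theta(a_k-y+u)}\,e^{\theta X_{k-1}(x)} .
\]
The first inequality implies $\delta(Q)+\delta(Q)^2\le Ce^{-2\theta u+2\theta O_Q}$. Multiplying by the second and using Lemmas \ref{lem:osc} and \ref{lem:ballot}(ii), we obtain
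\[
\E[\delta(Q)+\delta(Q)^2;E_{y,u}]\le C2^{-k}e^{\theta a_k}k^{-3/2}\,e^{-\theta y-\theta u}(1+y)(1+u)^2 .
\]
It remains to sum over $y$ and $u$. \qed

\begin{lemma}\label{lem:ideal}
If $\beta<\infty$, then $\E[e^{\beta(X_n(x)-\Gamma(x)-m)}]\le C2^{-n}$ for all $x$.
\end{lemma}

\noindent{\it Proof.}
For $\beta<\theta$, this follows from $\Gamma\ge0$ and Lemma \ref{lem:tilt}.

For $\beta=\theta$, we decompose according to $y=\lfloor\Gamma(x)\rfloor$. By \eqref{below} and Lemmas \ref{lem:tilt} and \ref{lem:ballot}(i), the expectation is at most
\[
Ce^{-\theta m}\,2^nn^{-1/2}\sum_{y\ge0}e^{-\theta y}(1+y).
\]
Here $e^{-\theta m}=4^{-n}n^{1/2}$, which gives the claim.

For $\beta>\theta$, we also fix $u=\lfloor Y_n(x)-a_n+y+1\rfloor\ge0$. Then $X_n(x)-\Gamma(x)-m\le1-u$. As in the previous proof, Lemmas \ref{lem:tilt} and \ref{lem:ballot}(ii) show that a given pair $(y,u)$ has probability at most
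\[
C2^{-n}e^{\theta a_n}n^{-3/2}\,e^{\theta(u-y)}(1+y)(1+u)^2 .
\]
Since $e^{\theta a_n}=n^{3/2}$ and $\beta>\theta$, the sum over $y$ and $u$ gives the claim. \qed

\vspace{2mm}
Let $w(x)=|x|^{-1}-\varphi_L(x)$. This kernel is positive, $\int w=2\pi L$, and $w(x)\ge c/|x|$ for $|x|\le2L$.

\begin{proposition}\label{prop:low}
There is an integrable random variable $\Theta$, depending only on the donors, with $\E[\Theta]\le CN$ and such that for all configurations
\begin{equation}\label{key}
H\ge\frac12\sum_{i<j}w(x_i-x_j)-\sum_i\big(X_n(x_i)-\Gamma(x_i)\big)-\Theta .
\end{equation}
Likewise, $\cE(\nu)\ge-\int(X_n-\Gamma)\,d\nu-\Theta$ for every positive measure $\nu$ on $\Lambda$ of mass $N$.
\end{proposition}

\noindent{\it Proof.}
Set $\nu=\sum_i\delta_{x_i}$ and $\omega=\nu-\rho\one_\Lambda$. Let $\cD_L$ be the quadratic form with kernel $\varphi_L$. It is nonnegative, because $\varphi_L$ has Fourier transform $2\pi e^{-L|\xi|}/|\xi|$. We split the Coulomb kernel as $w+\varphi_L$. Since $\rho\int w\le4\pi$, $\varphi_L(0)=1/L$ and $\int_\Lambda V=0$, we get
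\[
H\ge\sum_{i<j}w(x_i-x_j)+\tfrac12\cD_L(\omega)-\int V\,d\omega-CN .
\]

\emph{Long wavelengths.} Let $\Lambda^*$ be the square of side $3R$ with the same center $x_0$ as $\Lambda$, and let $\eta^*$ be the restriction of $\eta$ to $\Lambda^*$. We set
\[
U(x)=\int(\varphi-\varphi_L)(x-y)\,\eta(dy),\qquad V^{\rm out}(x)=\int_{\R^2\setminus\Lambda^*}\big(\varphi_L(x-y)-\varphi_L(x_0-y)\big)\,\eta(dy).
\]
As $\omega$ has total mass zero,
\[
\int V\,d\omega=\int U\,d\omega+\cD_L(\omega,\eta^*)+\int V^{\rm out}\,d\omega .
\]
Completing the square gives $\frac12\cD_L(\omega)-\cD_L(\omega,\eta^*)\ge-\frac12\cD_L(\eta^*)$, and
\[
\E[\cD_L(\eta^*)]=\frac{9R^2}{2\pi L}\le CN .
\]
For $x\in\Lambda$ and $1\le|\alpha|\le2$, the variable $R^{|\alpha|}\partial^\alpha V^{\rm out}(x)$ has variance at most $C\int_{|z|\ge R}R^2|z|^{-4}dz\le C$. Hence $\E[\osc_\Lambda V^{\rm out}]\le C$ by \eqref{sob}, while $|\int V^{\rm out}d\omega|\le N\osc_\Lambda V^{\rm out}$. Finally, $\rho\int_\Lambda U$ is centered. We have thus shown that
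\begin{equation}\label{step1}
H\ge\sum_{i<j}w(x_i-x_j)-\sum_iU(x_i)-\Theta_1,\qquad\E[\Theta_1]\le CN,
\end{equation}
where $\Theta_1$ depends only on the donors.

\emph{Short wavelengths.} For $Q$ of generation $0$, set $\delta(Q)=\sup_Q|U-X_n|$. On $Q$ we have $U(x)-X_n(x)=\int h(x,y)\,\eta(dy)$, where
\[
L^{|\alpha|}|\partial_x^\alpha h(x,y)|\le\frac{CL}{(L+|x-y|)^2},\qquad|\alpha|\le2 .
\]
So $\E[\delta(Q)^2]\le C$ by \eqref{sob}. By the definition of $\Gamma$,
\begin{equation}\label{step2}
\sum_iU(x_i)\le\sum_i\big(X_n(x_i)-\Gamma(x_i)\big)+\sum_Q\delta(Q)\,\nu(Q).
\end{equation}
The last sum runs over the squares of generations $0,\dots,n$ that meet $\Lambda$. Let $r(Q)\ge1$ be the side of $Q$. Since $\nu(Q)$ is an integer, for every $\epsilon\in(0,1)$ we have
\[
\delta(Q)\nu(Q)\le\epsilon\,\frac{\nu(Q)(\nu(Q)-1)}{r(Q)}+\frac{r(Q)}\epsilon\big(\delta(Q)+\delta(Q)^2\big).
\]
For $x\ne y$, the sum of $1/r(Q)$ over the squares containing both points is at most $C|x-y|^{-1}\one_{\{|x-y|\le2L\}}\le Cw(x-y)$. We can therefore fix $\epsilon$ so that the first terms add up to at most $\frac12\sum_{i<j}w(x_i-x_j)$.

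At most $CR^2/r_k^2$ squares of generation $k$ meet $\Lambda$, and $2^kr_k=L$. By Lemma \ref{lem:excess} and \eqref{propa},
\[
\E\sum_Qr(Q)\big(\delta(Q)+\delta(Q)^2\big)\le\frac{CR^2}L\Big(1+\sum_{k=1}^ne^{\theta a_k}k^{-3/2}\Big)\le CN .
\]
Together with \eqref{step1} and \eqref{step2}, this proves \eqref{key}.

For $\cE(\nu)$ the argument is the same. One replaces $\sum_{i<j}w(x_i-x_j)$ by $\frac12\iint w(x-y)\,\nu(dx)\nu(dy)$, and $\nu(Q)(\nu(Q)-1)$ by $\nu(Q)^2$. \qed

\vspace{2mm}
\noindent{\it Proof of the lower bound in Theorem \ref{th:main}.}
Suppose first that $\beta=\infty$. Then $X_n-\Gamma\le b_n=m$ everywhere, and the kinetic energy is nonnegative. So $F\ge-mN-\Theta$ in the three models.

Suppose now that $\beta<\infty$, and let $J=\int_\Lambda e^{\beta(X_n-\Gamma-m)}dx$. By \eqref{key} and $J^N/N!\le e^J$,
\begin{equation}\label{lnZ}
\ln Z\le\beta mN+\beta\Theta+J .
\end{equation}
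Lemma \ref{lem:ideal} gives $\E[J]\le CR^2/L\le CN$. Hence $\E[F^{\rm cl}]\ge-mN-CN$.

For the quantum gas, let $p(x,y)$ be the kernel of $\exp(-\beta\hbar^2(-i\nabla-\mathbf A)^2)$ on $\Lambda$. It is positive semidefinite, and $p(x,x)\le(4\pi\beta\hbar^2)^{-1}$ by the diamagnetic inequality. The Golden--Thompson inequality $\operatorname{Tr}e^{-A-A'}\le\operatorname{Tr}(e^{-A}e^{-A'})$ on the antisymmetric space (see \cite{Si} for both inequalities) and Hadamard's inequality give
\[
\operatorname{Tr}e^{-\beta\mathbf H}\le\frac1{N!}\int_{\Lambda^N}\det\big(p(x_i,x_j)\big)\,e^{-\beta H}\le(4\pi\beta\hbar^2)^{-N}Z .
\]
So $F^{\rm qu}\ge F^{\rm cl}-CN$. \qed

\subsection{Upper bound}

In this subsection, $x$ and $y$ range over the centers of the $R^2$ unit squares of $\Lambda$. Fix a smooth even real function $\chi_0$, with compact support in $(-\frac12,\frac12)$ and $\int\chi_0^2=1$. We set $\chi_x(z)=\chi_0(z_1-x_1)\chi_0(z_2-x_2)$. We first reduce the three models to the choice of a density.

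\begin{lemma}\label{lem:trial}
Let $(\nu_x)$ be nonnegative numbers with sum $N$, and let $\nu=\sum_x\nu_x\chi_x^2$. In each of the three models,
\[
F\le\cE(\nu)+\beta^{-1}\sum_x\nu_x\ln\nu_x+C\Big(N+\sum_x\nu_x^2\Big).
\]
\end{lemma}

\noindent{\it Proof.}
This is clear for $F^{\rm el}$. For $F^{\rm cl}$, apply the Gibbs variational principle to the law $(\nu/N)^{\otimes N}$. The mean of $H$ is at most $\cE(\nu)$, and $\ln N!\le N\ln N$. Thus $F^{\rm cl}\le\cE(\nu)+\beta^{-1}\int\nu\ln\nu$, which suffices.

For $F^{\rm qu}$, we use the equidensity orbitals of \cite{Ha,ZM}. Let $g$ be a primitive of $\chi_0^2$. The functions
\[
z\mapsto e^{i\mathbf A(x)\cdot z}\,\chi_x(z)\,e^{2\pi i(j_1g(z_1-x_1)+j_2g(z_2-x_2))},\qquad j\in\mathbb Z^2,
\]
are orthonormal, have squared modulus $\chi_x^2$, and have kinetic energy at most $C(1+|j|^2)$. Given occupation numbers $\mathbf k=(k_x)$ with sum $N$, take in each square $x$ the $k_x$ orbitals with smallest $|j|$. Let $\Psi_{\mathbf k}$ be the resulting Slater determinant. These states are orthonormal. As the exchange term is nonpositive,
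\[
(\Psi_{\mathbf k},\mathbf H\Psi_{\mathbf k})\le\cE\Big(\sum_xk_x\chi_x^2\Big)+C\sum_xk_x^2 .
\]
Now let $\mathbf k$ record $N$ independent draws from the law $(\nu_x/N)$. The right-hand side has mean at most $\cE(\nu)+C(N+\sum\nu_x^2)$. Each value of $\mathbf k$ comes from at most $N!$ sequences of draws. So the entropy of $\mathbf k$ is at least
\[
-\sum_x\nu_x\ln(\nu_x/N)-\ln N!\ \ge\ -\sum_x\nu_x\ln\nu_x .
\]
The variational principle for this mixture of the states $\Psi_{\mathbf k}$ concludes the proof. \qed

\subsubsection{The rooted measure}

Our density is a multiplicative chaos restricted by a barrier. Its exponent $\lambda$, the slope $\sigma$ of the barrier and the ballot exponent $\alpha$ are given by
\[
(\lambda,\sigma,\alpha)=
\begin{cases}
(\beta,\ \theta,\ 0)&\text{if }\beta<\theta,\\
(\theta,\ \theta,\ \frac12)&\text{if }\beta=\theta,\\
(\frac m{\ell n},\ \frac m{\ell n},\ \frac32)&\text{if }\beta>\theta .
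\end{cases}
\]
When $\beta>\theta$, we have
\begin{equation}\label{lam}
\lambda^2\ell n/2=\ell n-\tfrac32\ln n+o(1).
\end{equation}
Let $K_0$ be a large constant. Let $G_x$ be the event that $Y_k^\sigma(x)\ge-K_0$ for all $k\le n$. When $\beta>\theta$, we require in addition that $Y_n^\sigma(x)\le K_0$. We set
\[
f_x=e^{\lambda X_n(x)}\one_{G_x},\qquad M_x=f_x/\E[f_x],\qquad\bar V_x=\int V\chi_x^2 .
\]
The probability $M_x\,d\P$ is the law of the donors seen from an electron placed at $x$.

\begin{lemma}\label{lem:root}
We have $\E[f_x]\asymp e^{\lambda^2\ell n/2}n^{-\alpha}$ and
\begin{equation}\label{onept}
-\E[M_x\bar V_x]+\beta^{-1}\big(\ln\rho+\E[M_x\ln M_x]\big)\le-m+C .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
For $\beta\ge\theta$, the estimate of $\E[f_x]$ follows from Lemmas \ref{lem:tilt} and \ref{lem:ballot}. For $\beta<\theta$, under the tilted law we have $Y_k^\theta=S_k+(\theta-\beta)\ell k$, where $S$ is a $K$-walk. By the fourth moment inequality, $G_x$ then fails with probability at most $\sum_kCk^2/(cK_0+ck)^4$. This is less than $\frac12$ for $K_0$ large.

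The same lemmas give $\E[f_xe^{\pm\eta(h)}]\le Ce^{\lambda^2\ell n/2}n^{-\alpha}$ whenever $h$ satisfies \eqref{adm} with $i=0$ and $j=n$. For such $h$, we thus have $\E[M_x|\eta(h)|]\le C$.

By \eqref{defV}, we can write $\bar V_x=X_n(x)+\eta(h)+\zeta$. Here $\zeta$ is centered and depends only on the donors outside $Q_0^*(x)$, so it is independent of $M_x$. The function $h$ is supported in $Q_0^*(x)$, and $|h(z)|\le C(1+|z-x|)^{-2}+C/R$. Hence $\|h\|_{L^2(A_k(x))}\le C/r_k+Cr_k/L$, and \eqref{adm} holds. Therefore
\[
\E[M_x\bar V_x]=\E[M_xX_n(x)]+O(1).
\]

If $\beta\le\theta$, then $\E[M_x\ln M_x]=\beta\,\E[M_xX_n(x)]-\ln\E[f_x]$. The left-hand side of \eqref{onept} is then $\beta^{-1}(\ln\rho-\ln\E[f_x])+O(1)=-m+O(1)$.

If $\beta>\theta$, then $|X_n(x)-m|\le K_0$ on $G_x$. By \eqref{lam}, we get $M_x\le Ce^{\lambda^2\ell n/2}n^{3/2}\le C/\rho$. These two facts give \eqref{onept}. \qed

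\vspace{2mm}
The variables $M_x$ and $M_y$ are independent when $|x-y|>6L$. The barrier was chosen to make the following energy estimate true. We postpone its proof to the next subsubsection.

\begin{lemma}\label{lem:two}
For every $x$,
\[
\rho\sum_{y:\,|x-y|\le6L}\frac{\E[M_xM_y]}{1+|x-y|}\le C .
\]
\end{lemma}

\noindent{\it Proof of the upper bound in Theorem \ref{th:main}.}
Let $\nu=\rho\sum_xM_x\chi_x^2$ and $\bar\nu=\rho\sum_x\chi_x^2$, and let $T=N^{-1}\int\nu$. Then $\E[T]=1$. Since $\cD(\chi_x^2,\chi_y^2)\le C/(1+|x-y|)$, Lemma \ref{lem:two} gives
\begin{equation}\label{three}
\E[\cD(\nu-\bar\nu)]\le CN,\qquad\E[(T-1)^2]\le\frac{CL}N,\qquad\rho\,\E[M_x^2]\le C .
\end{equation}
To obtain a density of mass exactly $N$, we set $t=\min(1,1/T)$ and
\[
\nu'=t\nu+(1-tT)\bar\nu=\sum_x\nu'_x\chi_x^2 .
\]
Then $\nu'_x\le\rho(1+M_x)$ and $\int|\nu'-\nu|=N|T-1|$. We apply Lemma \ref{lem:trial} to $\nu'$ and estimate each term.

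\emph{Repulsion.} We have
\[
\nu'-\rho\one_\Lambda=t(\nu-\bar\nu)-t(T-1)\bar\nu+(\bar\nu-\rho\one_\Lambda).
\]
Clearly $\cD(\bar\nu)\le CN^2/R$. The last term is a sum of neutral charges, one in each unit square, whose mutual energies are $O(\rho^2(1+|x-y|)^{-3})$. So $\cD(\bar\nu-\rho\one_\Lambda)\le CN$. By \eqref{three}, we conclude that $\E[\cD(\nu'-\rho\one_\Lambda)]\le CN$. Also $\E\sum_x(\nu'_x)^2\le CN$.

\emph{Potential.} By \eqref{defV}, $\E[\bar V_x^4]\le C(\ln R)^2$. Hence $\max_x|\bar V_x|$ has $L^2$ norm at most $C\sqrt{R\ln R}$. Since $\sqrt{L/N}\le L/R$ and $L\le2R^{1/3}$,
\[
\E\Big|\int V(\nu'-\nu)\Big|\le N\,\E\big[|T-1|\max_x|\bar V_x|\big]\le CN\,\frac LR\sqrt{R\ln R}\le CN .
\]
Moreover, $\E\int V\nu=\rho\sum_x\E[M_x\bar V_x]$.

\emph{Entropy.} For $a\ge0$ we have $(1+a)\ln(1+a)\le a\ln a+1+a$. Therefore
\[
\E\sum_x\nu'_x\ln\nu'_x\le N\ln\rho+\rho\sum_x\E[M_x\ln M_x]+2N .
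\]

Adding these estimates and using \eqref{onept}, we obtain $\E[F]\le-mN+CN$. \qed

\subsubsection{Proof of Lemma \ref{lem:two}}

Fix $x,y$ with $|x-y|\le6L$. Let $k\le n$ be the largest generation with $|x-y|\le r_k/4$, and set $k=0$ if there is none. At most $Cr_k^2$ points $y$ correspond to a given $k$, and they satisfy $1+|x-y|\ge r_k/8$. As $\rho r_k\le2^{1-k}$, it suffices to prove that
\begin{equation}\label{goal}
\E[M_xM_y]\le C2^k\epsilon_k,\qquad\text{with }\sum_{k=0}^n\epsilon_k\le C .
\end{equation}

\emph{Three independent walks.} Let $k'=\min(k+6,n)$. We claim that the regions
\begin{equation}\label{regions}
A_{0,k}(x),\qquad A_{k',n}(x),\qquad A_{k',n}(y)
\end{equation}
are disjoint. If $k'=n$, the last two are empty. Otherwise they equal $Q^*_{k'}(x)$ and $Q^*_{k'}(y)$, which are disjoint because $|x-y|>8r_{k'}$. For $k\ge1$ both lie in $Q_k^*(x)$, and for $k=0$ the first region is empty.

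We write
\[
X_n(x)=X_k(x)+\Delta_x+X_{k',n}(x),\qquad X_n(y)=X_k(x)+\Delta_y+X_{k',n}(y),
\]
where $\Delta_x=X_{k'}(x)-X_k(x)$ and $\Delta_y=X_{k'}(y)-X_k(x)$. Both $\Delta_x$ and $\Delta_y$ have the form $\eta(h)$, with $h$ supported in $B(x,9L)$ and
\begin{equation}\label{hb}
|h(z)|\le\frac{Cr_k}{(r_k+|z-x|)^2}+\frac CL .
\end{equation}
Indeed, the kernels of $X_k(x)$, $X_{k'}(x)$ and $X_{k'}(y)$ are all bounded by $C/r_k$. This proves \eqref{hb} for $\Delta_x$, and also for $\Delta_y$ when $k=0$ or $|z-x|\le4r_k$. In the remaining case, the kernel of $\Delta_y$ is
\[
\varphi(y-z)\one_{Q_0^*(y)}(z)-\varphi(x-z)\one_{Q_0^*(x)}(z).
\]
It is $O(r_k|z-x|^{-2})$ if $z$ lies in both squares. If $z$ lies in only one of them, it is at distance at least $7L/8$ from $x$ and $y$, and the kernel is $O(1/L)$.

By \eqref{hb}, we have $\|h\|_\infty+\|h\|_2\le C$. The $L^2$ norm of $h$ on $A_j(x)$ is at most $C(r_k/r_j+r_j/L)$ for $j\le k$. Its norm on $A_j(x)$ or $A_j(y)$ is at most $Cr_j/r_k$ for $j>k'$. Thus $h$ satisfies \eqref{adm} for each of the three regions \eqref{regions}.

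\emph{Decoupling.} On $G_x\cap G_y$, we decompose according to the nonnegative integers
\[
u=\lfloor Y_k^\sigma(x)+K_0\rfloor,\qquad v=\lfloor|\Delta_x|+|\Delta_y|\rfloor .
\]
For given $u$ and $v$, the following three events occur. Each depends on one region of \eqref{regions}.
\begin{itemize}
\item $E_0$: the walk $(Y_j^\sigma(x))_{j\le k}$ stays above $-K_0$ and ends below $u+1$.
\item $E_x$: the walk $(Y^\sigma_{k'+j}(x)-Y^\sigma_{k'}(x))_{j\le n-k'}$ stays above $-(u+v+C)$. If $\beta>\theta$, it also ends below $u+v+C$.
\item $E_y$: the same event, with $y$ in place of $x$.
\end{itemize}
We also have
\[
e^{\lambda X_k(x)}\le Ce^{\lambda\sigma\ell k-\lambda u},\qquad e^{\lambda(\Delta_x+\Delta_y)}\le e^{-v}\sum_{\pm,\pm}e^{(\lambda+1)(\pm\Delta_x\pm\Delta_y)} .
\]
We apply the first inequality to one of the two factors $e^{\lambda X_k(x)}$ in $f_xf_y$. The contribution of $(u,v)$ to $\E[f_xf_y]$ is then at most
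\[
Ce^{\lambda\sigma\ell k-\lambda u-v}\sum_h\E\Big[e^{\lambda X_k(x)+\lambda X_{k',n}(x)+\lambda X_{k',n}(y)+\eta(h)};\ E_0\cap E_x\cap E_y\Big],
\]
where the sum is over four functions $h$ satisfying \eqref{hb}.

Each expectation factorizes over the three regions \eqref{regions} and their complement. We apply Lemma \ref{lem:tilt} to each factor. When $\beta\ge\theta$ we have $\sigma=\lambda$, and we bound the probabilities by Lemma \ref{lem:ballot}. When $\beta<\theta$, we bound them by $1$. The resulting powers of $u$ and $v$ are summable against $e^{-\lambda u-v}$. Dividing by $\E[f_x]\E[f_y]\asymp e^{\lambda^2\ell n}n^{-2\alpha}$, we arrive at
\[
\E[M_xM_y]\le Ce^{(\lambda\sigma-\lambda^2/2)\ell k}\,p_k\Big(\frac n{1+n-k}\Big)^{2\alpha},
\]
where $p_k=1$ if $\beta<\theta$, and $p_k=(1+k)^{-3/2}$ otherwise.

\emph{Summation.} If $\beta<\theta$, then $\lambda\sigma-\lambda^2/2=1-(\theta-\beta)^2/2$. So \eqref{goal} holds with a geometric sequence $(\epsilon_k)$.

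If $\beta=\theta$, we can take $\epsilon_k=(1+k)^{-3/2}\,n/(1+n-k)$. The sum of these terms is at most $C+Cn^{-1/2}\ln n$.

If $\beta>\theta$, then by \eqref{lam} we can take
\[
\epsilon_k=n^{-3k/(2n)}(1+k)^{-3/2}\Big(\frac n{1+n-k}\Big)^3 .
\]
For $k\le n/2$, this is at most $C(1+k)^{-3/2}$. For $j=n-k<n/2$, it is at most $Cn^{3j/(2n)}(1+j)^{-3}$. By concavity of the logarithm, $n^{j/n}\le1+j$, so that $\epsilon_k\le C(1+j)^{-3/2}$. This proves \eqref{goal} in all cases. \qed

\section{Proofs of Sections \ref{sec:GS} and \ref{sec:geom}}

\noindent{\it Proof of Corollary \ref{cor:GS}.}
Since $\int_\Lambda V=0$, $F^{\rm el}$ is the infimum of the convex functional $\frac12\cD(\omega)-\int V\,d\omega$ over the neutral measures $\omega\ge-\rho\one_\Lambda$. The constraint is jointly convex in $(\omega,\rho)$, so $F^{\rm el}$ is convex in $\rho$. Expectations and upper limits preserve convexity, and $\mathfrak e$ is finite on $(0,\rho_0)$ by Theorem \ref{th:main}. Hence
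\[
\frac{\mathfrak e(\rho)-\mathfrak e(\rho/2)}{\rho/2}\le\mu\le\frac{\mathfrak e(2\rho)-\mathfrak e(\rho)}\rho .
\]
We have $\mathfrak e(\rho)=-\rho\,m_\infty(\rho)+O(\rho)$ and $m_\infty(2\rho)=m_\infty(\rho)+O(1)$. Both sides are therefore equal to $-m_\infty(\rho)+O(1)$, which is \eqref{intro:mu}. Inverting this relation gives
\[
\ln\frac1\rho=\frac{|\mu|}{\sqrt2}+\frac34\ln|\mu|+O(1).\tag*{\qed}
\]

\vspace{2mm}
\noindent{\it Proof of Theorem \ref{th:dim}.}
Choose $k$ with $r/4<r_k\le r/2$, and fix $a\in(0,1)$ with $\theta a<\varepsilon\gamma\ell$. In this proof, constants may depend on $a$. We define
\[
\mathcal B=\{x\in\Lambda:\ Y_k(x)\ge an\},\qquad\Phi=\frac\beta2\sum_{i<j}w(x_i-x_j)+(\ln n)\,\#\{i:x_i\in\mathcal B\}.
\]
We first show that $\E\langle\Phi\rangle\le CN$. By Jensen's inequality and \eqref{key}, arguing as in \eqref{lnZ},
\[
\langle\Phi\rangle\le\ln\langle e^\Phi\rangle\le\beta mN+\beta\Theta+J+nJ_{\mathcal B}-\ln Z,\qquad J_{\mathcal B}=\int_{\mathcal B}e^{\beta(X_n-\Gamma-m)}dx .
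\]
We have $X_n-\Gamma-m\le b_n-m\le\ln n$. Since $\beta\ge\theta$, the integrand of $J_{\mathcal B}$ is at most $n^C4^{-n}e^{\theta X_n}$. By independence and Lemma \ref{lem:tilt},
\[
\E[e^{\theta X_n(x)};x\in\mathcal B]\le e^{-a^2n+a\theta\ell k}\,\E[e^{(\theta-a)X_k(x)}]\,\E[e^{\theta X_{k,n}(x)}]\le C2^ne^{-a^2n/2}.
\]
Hence $n\,\E[J_{\mathcal B}]\le CN$. Theorem \ref{th:main} gives $\E[\ln Z]\ge\beta mN-CN$, and the claim follows.

Since $w(z)\ge c/r$ for $|z|\le r$, the claim implies $\E\langle\sum_i\mathcal N_i(r)\rangle\le CrN$. So the mean fraction of electrons with $\mathcal N_i(r)>r^{1+\varepsilon}$ is at most $Cr^{-\varepsilon}$. The claim also shows that the mean fraction of electrons in $\mathcal B$ is at most $C/\ln n$.

An electron outside $\mathcal B$ lies in a square $Q$ of generation $k$ with $\sup_QX_k>\theta\ell k-an$. By Lemma \ref{lem:osc} and Markov's inequality, a given square has this property with probability at most $C2^{-k}e^{\theta an}$. The expected number of such squares meeting $\Lambda$ is thus at most
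\[
CR^2r_k^{-2}\,2^{-k}e^{\theta an}\le CNr^{-1}e^{\theta an}.
\]
These squares have diameter less than $r$. Each of them therefore contains at most $r^{1-\varepsilon}$ electrons with $\mathcal N_i(r)<r^{1-\varepsilon}$. Outside $\mathcal B$, the mean fraction of such electrons is at most $Cr^{-\varepsilon}e^{\theta an}$. This tends to $0$ because $r\asymp e^{\gamma\ell n}$ and $\theta a<\varepsilon\gamma\ell$. \qed

\end{document}
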